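\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of Suzuki's theorem]{A short proof of Suzuki's theorem on the canonical system attached to the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\omega>1$, M.~Suzuki attached to $\Theta_\omega(z)=\xi(\frac12-\omega-iz)/\xi(\frac12+\omega-iz)$ a canonical system whose Hamiltonian is given by Fredholm determinants, and he solved it explicitly. We give a short self-contained proof of the whole theorem. The solution is written as a Neumann series applied to a trigonometric function, which shows at once that it is entire and has the required symmetries. The system then follows term by term from one linear substitution, without differentiating the kernel or any integral equation. An appendix proves Suzuki's criteria for $\Theta_\omega$ to be inner.
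\end{abstract}

\maketitle

\section{Introduction}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For $\omega>0$ put $E(z)=\xi(\frac12+\omega-iz)$, so that $E(-z)=\xi(\frac12-\omega-iz)$, and define
\[
\Theta_\omega(z)=\frac{E(-z)}{E(z)},\qquad
A^\omega(z)=\frac{E(z)+E(-z)}{2},\qquad
B^\omega(z)=i\,\frac{E(z)-E(-z)}{2}.
\]
Since $E(-z)=\overline{E(\bar z)}$, the functions $A^\omega$ and $B^\omega$ are \emph{real entire}, that is, entire and real on $\R$. The first is even and the second is odd. Also $|\Theta_\omega|=1$ on $\R$, and $\Theta_\omega$ is called \emph{inner} if it is moreover bounded and holomorphic in the upper half-plane $\C^+$. This holds for all $\omega>0$ exactly when the Riemann hypothesis is true \cite[Proposition 1.2]{S1}.

When $\Theta_\omega$ is inner, de Branges' theory \cite{dB} attaches a canonical system to it, but gives no formula for the Hamiltonian. For $\omega>1$, Suzuki \cite[Theorem 2.3]{S1} found both the Hamiltonian and the solution. Our aim is a simpler proof of his theorem, which is restated below as Theorem \ref{main}.

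\subsection{Earlier proofs}
The proof in \cite[Section 4]{S1} follows a method of Burnol \cite{Bu}. It starts from the solutions $\phi_a^\pm(x)$ of two Fredholm equations and then has three stages.
\begin{enumerate}
\item[(a)] The $\phi_a^\pm(x)$ are shown to be differentiable in $x$ and $a$, by estimating derivatives of Fredholm minors.
\item[(b)] The integral equations are differentiated. Uniqueness of solutions gives partial differential equations for $\phi_a^\pm$, whose Mellin transform yields the canonical system in a half-plane.
\item[(c)] Five more lemmas give the continuation of the solution to $\C$, its parity, its reality and its limit at $a=1$.
\end{enumerate}
This method was axiomatized in \cite{S2} and applied to the Selberg class in \cite{S3}. The closest work to ours is \cite{S4}, which simplifies parts of it by using integral equations with right-hand side $1$. That paper still takes (a) from \cite{S2}, and it still differentiates the integral equations. In \cite{S5} differentiability is among the hypotheses. The recent paper \cite{S6} constructs a different system, attached to $\xi+\xi'$, from Weil's quadratic form.

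\subsection{The present proof}
We write the solution as the image of a trigonometric function under two operators $\sT_\pm$ that do not depend on $z$. This makes (c) immediate. In the variable $t=\log a$, the operators $\sT_\pm$ are signed sums of the integrals
\[
\int_{y_1,\dots,y_n\le t}K(t+y_1)K(y_1+y_2)\cdots K(y_{n-1}+y_n)f(y_n)\,dy_1\cdots dy_n .
\]
The substitution $y_j=u_j+(-1)^jt$ removes $t$ from every factor $K$. The derivative in $t$ can then be read off from the limits of integration, and summing over $n$ gives the system for all $z\in\C$. This replaces (a) and (b).

\subsection{Sources of the ideas}
The $\sT_\pm$ are transformation operators of the kind used in Gelfand--Levitan--Marchenko theory \cite{Ma}, whose relation to Fredholm determinants is also classical \cite{Dy}. Lemma \ref{key} is their expected intertwining property. Its case $f=1$ corresponds to \cite[Theorem 1.4]{S4} and to an identity of Ferrari and Spohn \cite{FS}. Related identities for differentiable Hankel kernels are in \cite{Bo,Kr}. What we contribute is the proof by the substitution above, which we have not seen elsewhere, and the resulting route to the theorem.

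The preliminaries are known, and we prove them for completeness. The computation in Section 3.1 follows \cite{S1}, and the inequality in Section 3.2 is due to Lagarias \cite{La}. The first half of the proof of Lemma \ref{norm} condenses \cite[Section 4.1]{S1}. In the second half, a familiar device with Liouville's theorem replaces the counting of zeros.

\subsection{Organization of the paper}
Section 2 states the results. Section 3 treats the kernel, Section 4 proves the theorem, and Section 5 comments on the hypotheses used. Appendix A, which is not needed for Theorem \ref{main}, proves the other main result of \cite{S1}.

\section{Main Results}

Let $c_\omega(n)=n^\omega\prod_{p\mid n}(1-p^{-2\omega})$. Put
\[
g_\omega(x)=\frac{2\pi^\omega}{\Gamma(\omega)}\Bigl(x^{2-\omega}(1-x^2)^{\omega-1}-\omega x^{\omega-1}\int_{x^2}^1u^{\frac12-\omega}(1-u)^{\omega-1}\,du\Bigr)
\]
for $0<x<1$, and $g_\omega(x)=0$ for $x\ge1$. Suzuki's kernel is the locally finite sum
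\[
h_\omega(x)=\frac1x\sum_{n\ge1}c_\omega(n)\,g_\omega\Bigl(\frac nx\Bigr)\qquad(x>0).
\]
It vanishes on $(0,1]$, and we set $h_\omega(0)=0$.

\begin{proposition}\label{kernel}
If $\omega>0$ and $\Im z>\frac12+\omega$, then
\begin{equation}\label{mellin}
\int_0^\infty h_\omega(x)\,x^{-\frac12+iz}\,dx=\Theta_\omega(z),
\end{equation}
with absolute convergence. If $\omega>1$, then $h_\omega$ is locally absolutely continuous and is $C^1$ outside $\N$, and $|\Theta_\omega(z)|\le1$ for $\Im z\ge0$.
\end{proposition}

For $a>0$, let $\sH_{\omega,a}$ be the integral operator on $L^2(0,a)$ with kernel $h_\omega(xy)$.

\begin{theorem}[Suzuki]\label{main}
Let $\omega>1$.
\begin{enumerate}
\item For every $a>0$, the operator $\sH_{\omega,a}$ is self-adjoint and Hilbert--Schmidt, has a continuous kernel, and has norm less than $1$. It is zero for $a\le1$. In particular $1\pm\sH_{\omega,a}$ are invertible, and each of the equations
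\begin{equation}\label{phi}
\phi_a^\pm(x)\pm\int_0^ah_\omega(xy)\phi_a^\pm(y)\,dy=h_\omega(ax)\qquad(x\ge0)
\end{equation}
has exactly one continuous solution.

\item The quotient of Fredholm determinants
\[
m(a)=\frac{\det(1+\sH_{\omega,a})}{\det(1-\sH_{\omega,a})}
\]
is positive and $C^1$ on $(0,\infty)$. It equals $1$ for $a\le1$, and
\[
\mu(a):=a\,m'(a)/m(a)=a\phi_a^+(a)+a\phi_a^-(a).
\]

\item For every $a>0$, the integrals in
\begin{equation}\label{AB}
\begin{aligned}
A_a(z)&=\frac{m(a)}{2}\,E(z)\Bigl(a^{iz}+\sqrt a\int_a^\infty\phi_a^+(x)\,x^{-\frac12+iz}\,dx\Bigr),\\
B_a(z)&=\frac{i}{2m(a)}\,E(z)\Bigl(a^{iz}-\sqrt a\int_a^\infty\phi_a^-(x)\,x^{-\frac12+iz}\,dx\Bigr)
\end{aligned}
\end{equation}
converge absolutely for $\Im z>\frac12+\omega$. The functions $A_a$ and $B_a$ extend to real entire functions, even and odd respectively. Moreover $(A_1,B_1)=(A^\omega,B^\omega)$, and $(A_a,B_a)\to(A^\omega,B^\omega)$ locally uniformly on $\C$ as $a\to1$ from either side.

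\item For every $z\in\C$, the pair $(A_a(z),B_a(z))$ is $C^1$ in $a\in(0,\infty)$, and
\begin{equation}\label{system}
-a\frac{\partial}{\partial a}\begin{bmatrix}A_a(z)\\B_a(z)\end{bmatrix}
=z\begin{bmatrix}0&-1\\1&0\end{bmatrix}
\begin{bmatrix}m(a)^{-2}&0\\0&m(a)^2\end{bmatrix}
\begin{bmatrix}A_a(z)\\B_a(z)\end{bmatrix}.
\end{equation}

\item The function $\mu$ is locally absolutely continuous, and it is $C^1$ where $a^2\notin\N$. The functions $\psi^+=A_a(z)/m(a)$ and $\psi^-=m(a)B_a(z)$ satisfy
\[
\Bigl(-a\frac{\partial}{\partial a}a\frac{\partial}{\partial a}+V^\pm(a)\Bigr)\psi^\pm=z^2\psi^\pm,
\qquad V^\pm(a)=\mu(a)^2\mp a\mu'(a),
\]
pointwise where $a^2\notin\N$, and as distributions on all of $(0,\infty)$.
\end{enumerate}
\end{theorem}

The pair \eqref{AB} is the explicit solution defined in \cite[Section 4.3]{S1}.

\section{Proof of Proposition \ref{kernel}}

\subsection{The Mellin transform}
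Put $s=\frac12-iz$, so that $\Re s>1+\omega$. Write $\xi=\gamma\zeta$ with $\gamma(s)=(s-1)\pi^{-s/2}\Gamma(\frac s2+1)$, and let $b(x)=2\pi^\omega\Gamma(\omega)^{-1}x^{2-\omega}(1-x^2)^{\omega-1}$. Substituting $u=y^2$ in the definition of $g_\omega$ gives
\[
g_\omega(x)=b(x)-2\omega\int_x^1(x/y)^{\omega-1}b(y)\,\frac{dy}y\qquad(0<x<1).
\]
By Fubini's theorem and Euler's beta integral,
\begin{align*}
\int_0^1g_\omega(x)x^{s-1}dx
&=\Bigl(1-\frac{2\omega}{s+\omega-1}\Bigr)\int_0^1b(x)x^{s-1}dx\\
&=\frac{s-\omega-1}{s+\omega-1}\,\pi^\omega\,
\frac{\Gamma(\frac{s-\omega}2+1)}{\Gamma(\frac{s+\omega}2+1)}
=\frac{\gamma(s-\omega)}{\gamma(s+\omega)}.
\end{align*}
Comparing Euler factors gives $\sum c_\omega(n)n^{-s}=\zeta(s-\omega)/\zeta(s+\omega)$. Both the integral and the series converge absolutely. Termwise integration shows that $\int_0^\infty h_\omega(x)x^{-s}dx$ is their product, which is \eqref{mellin}.

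\subsection{The case $\omega>1$}
The function $g_\omega$ is smooth on $(0,1)$. As $x\to1^-$ it tends to $0$, and $g_\omega'(x)=O((1-x)^{\omega-2})$ is integrable. This gives the regularity of $h_\omega$.

Hadamard's product formula \cite[Chapter 2]{Ed} states that $\xi(s)=\xi(0)\prod_\rho(1-s/\rho)$, where $0\le\Re\rho\le1$ and $\rho$ is paired with $1-\rho$. Let $\Re s\ge\frac12$. Each point $\rho-\omega$ lies to the left of the critical line, so it is at least as close to the mirror image $1-\bar s$ as to $s$. Comparing factors, we get
\[
|\xi(s-\omega)|=|\xi(1-\bar s+\omega)|\le|\xi(s+\omega)|.
\]
Since $\xi(s+\omega)\ne0$, this says that $|\Theta_\omega(z)|\le1$ for $\Im z\ge0$. \qed

\section{Proof of Theorem \ref{main}}

Fix $\omega>1$, let $\eps$ denote a sign $\pm1$, and put
\[
a=e^t,\qquad K(x)=e^{x/2}h_\omega(e^x),\qquad \hat f(z)=\int_\R f(x)e^{izx}\,dx.
\]
Then $K$ is real and continuous, it vanishes on $(-\infty,0]$, and $\hat K=\Theta_\omega$ for $\Im z>\frac12+\omega$. The unitary map $f\mapsto e^{x/2}f(e^x)$ carries $\sH_{\omega,a}$ to the operator $\sK_t$ on $L^2(-\infty,t)$ with kernel $K(x+y)$. For $\varphi_t^\eps(x)=e^{(t+x)/2}\phi_a^\eps(e^x)$, equation \eqref{phi} reads
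\begin{equation}\label{varphi}
\varphi_t^\eps(x)+\eps\int_{-\infty}^tK(x+y)\varphi_t^\eps(y)\,dy=K(x+t)\qquad(x\in\R).
\end{equation}

\subsection{The norm of the operator}
The kernel $h_\omega(xy)$ is real, symmetric and continuous on $[0,a]^2$, and it vanishes there if $a\le1$. So $\sH_{\omega,a}$ and $\sK_t$ are self-adjoint and Hilbert--Schmidt, and they are zero for $t\le0$.

We use the Paley--Wiener theorem in the following form: $f\mapsto\hat f$ maps $L^2(0,\infty)$ onto the Hardy space $H^2$ of $\C^+$, and it multiplies norms by $\sqrt{2\pi}$.

\begin{lemma}\label{norm}
We have $\|\sK_t\|<1$ for every $t\in\R$.
\end{lemma}

\begin{proof}
Let $t>0$, and suppose that $\sK_tf=\lambda f$ with $\lambda$ real and $|\lambda|\ge1$. Since $\sK_t$ is compact and self-adjoint, it suffices to show that $f\neq0$ is impossible. Extend $f$ by zero to $\R$. It is then supported in $[-t,t]$, so $\hat f$ is entire and $|\hat f(z)|\le\|f\|_1e^{t|z|}$.

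Put $g(x)=\int K(x+y)f(y)\,dy$ for all $x\in\R$. By Fubini's theorem, $\hat g(z)=\Theta_\omega(z)\hat f(-z)$ for $\Im z>\frac12+\omega$. Now $e^{izt}\hat f(-z)\in H^2$, and $|\Theta_\omega|\le1$ on $\C^+$. Hence $\Theta_\omega(z)\hat f(-z)$ is the transform of an element of $L^2(-t,\infty)$ of norm at most $\|f\|_2$. By uniqueness of Fourier transforms this element is $g$, so $\|g\|_2\le\|f\|_2$. But $g=\lambda f$ on $(-\infty,t)$. If $f\ne0$, this forces $\lambda=\pm1$ and $g=\lambda f$ almost everywhere on $\R$. Thus $\Theta_\omega(z)\hat f(-z)=\lambda\hat f(z)$. In other words, the meromorphic function
\[
G(z)=\hat f(-z)/E(z)\qquad\text{satisfies}\qquad G(-z)=\pm G(z).
\]

Let $\Im z\ge0$ and $w=\frac12+\omega-iz$. Then $\Re w>\frac32$, so $E(z)=\xi(w)\ne0$. By the symmetry, $G$ is therefore entire. Moreover $\log|\zeta(w)|$ is bounded, so Stirling's formula gives $\log|E(z)|=\frac12\Re w\,\log|w|+O(|w|)$. Using $\Re w\ge\Im z$, $|w|\ge|z|$ and the symmetry again, we obtain
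\[
|G(z)|\le\exp\bigl(C|z|-\tfrac12|\Im z|\log|z|\bigr)\qquad(z\in\C,\ |z|\ge1).
\]
Since $|\Im z|+|\Im(iz)|\ge|z|$, the entire function $G(z)G(iz)$ tends to $0$ at infinity. It vanishes by Liouville's theorem. Hence $G=0$, and so $f=0$.
\end{proof}

\subsection{The Neumann series and the determinants}
For $x,y,t\in\R$, define the iterated kernels by $K_1(x,y;t)=K(x+y)$ and
\[
K_n(x,y;t)=\int_{(-\infty,t]^{n-1}}K(x+y_1)K(y_1+y_2)\cdots K(y_{n-1}+y)\,dy_1\cdots dy_{n-1}.
\]
They are symmetric in $x$ and $y$. Let $R>0$ and $x,y,t\le R$. The integrand vanishes unless $x$, $y$ and all $y_j$ exceed $-R$. So the integral is really over a bounded box, and $K_n$ is continuous. For $n\ge2$, it is the inner product of $\sK_t^{n-2}K(x+\cdot)$ and $K(y+\cdot)$ in $L^2(-\infty,t)$. Since $\|\sK_t\|\le\|\sK_R\|<1$, we have
\begin{equation}\label{bound}
|K_n(x,y;t)|\le Cq^n\qquad(n\ge1;\ x,y,t\le R),
\end{equation}
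with constants $C$ and $q<1$ that depend on $R$. Hence the series
\begin{equation}\label{neumann}
\varphi_t^\eps(x)=\sum_{n\ge1}(-\eps)^{n-1}K_n(x,t;t)
\end{equation}
is real, is continuous in $(t,x)$, vanishes for $x\le-t$, and solves \eqref{varphi}. The solution is unique, because $1+\eps\sK_t$ is invertible and \eqref{varphi} determines a solution from its restriction to $(-\infty,t)$. This proves part (1). Put
\[
\kappa_n(t)=K_n(t,t;t),\qquad
\nu(t)=2\sum_{n\text{ odd}}\kappa_n(t)=\varphi_t^+(t)+\varphi_t^-(t).
\]

\begin{lemma}\label{det}
The function $m$ is positive and $C^1$, and $\dfrac{d}{dt}\log m(e^t)=\nu(t)$.
\end{lemma}

\begin{proof}
The Fredholm determinant $\det(1+\lambda k)$ of a continuous kernel $k$ on a compact square is entire in $\lambda$. For small $\lambda$ it equals $\exp\bigl(-\sum_{n\ge1}(-\lambda)^n\sigma_n/n\bigr)$, where $\sigma_n$ is the integral of the $n$th iterated kernel along the diagonal \cite[Section 2.5]{Tr}. For $\sH_{\omega,a}$, passing to logarithmic variables gives
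\[
\sigma_n(t)=\int_{(-\infty,t]^n}K(y_1+y_2)K(y_2+y_3)\cdots K(y_n+y_1)\,dy_1\cdots dy_n.
\]
This is $O(q^n)$ by \eqref{bound}, so the expansion holds for $|\lambda|<1/q$. Taking $\lambda=\pm1$, we get
\[
m(e^t)=\exp\Bigl(2\sum_{n\text{ odd}}\frac{\sigma_n(t)}n\Bigr).
\]
Each of the $n$ faces $y_j=t$ contributes $\kappa_n(t)$ to $\sigma_n'(t)$. Thus $\sigma_n'=n\kappa_n$, and \eqref{bound} allows termwise differentiation.
\end{proof}

So $\mu(e^t)=\nu(t)$, which proves part (2).

\subsection{The explicit solution}
For a continuous function $f:\R\to\C$, define
\begin{equation}\label{T}
(\sT_\eps f)(t)=f(t)-\eps\int_{-\infty}^t\varphi_t^\eps(y)f(y)\,dy.
\end{equation}
The integrand vanishes for $y\le-t$. In particular $(\sT_\eps f)(0)=f(0)$.

Let $e_z(x)=e^{izx}$ and $\Im z>\frac12+\omega$. By \eqref{varphi} and Fubini's theorem, the transform of $\varphi_t^\eps$ converges absolutely at $z$ and equals $\Theta_\omega(z)(\sT_\eps e_{-z})(t)$. Subtracting the part of the integral over $(-\infty,t)$, we find
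\[
e^{izt}+\eps\int_t^\infty\varphi_t^\eps(x)e^{izx}\,dx
=(\sT_\eps e_z)(t)+\eps\,\Theta_\omega(z)(\sT_\eps e_{-z})(t).
\]
For $\eps=\pm1$, the left-hand sides are the two brackets in \eqref{AB}. Therefore
\begin{equation}\label{formula}
A_a(z)=m(a)\,(\sT_+\alpha_z)(t),\qquad B_a(z)=m(a)^{-1}(\sT_-\beta_z)(t),
\end{equation}
where
\begin{align*}
\alpha_z(x)&=\tfrac12\bigl(E(z)e^{izx}+E(-z)e^{-izx}\bigr)=A^\omega(z)\cos zx+B^\omega(z)\sin zx,\\
\beta_z(x)&=\tfrac i2\bigl(E(z)e^{izx}-E(-z)e^{-izx}\bigr)=B^\omega(z)\cos zx-A^\omega(z)\sin zx.
\end{align*}
As functions of $z$, $\alpha_z(x)$ and $\beta_z(x)$ are real entire, even and odd respectively. In \eqref{formula} they are integrated against real measures of compact support that do not depend on $z$. So \eqref{formula} extends $A_a$ and $B_a$ to functions with the same properties. These extensions are jointly continuous in $(a,z)$, and at $a=1$ they equal $\alpha_z(0)=A^\omega(z)$ and $\beta_z(0)=B^\omega(z)$. This proves part (3).

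\subsection{The first order system}

\begin{lemma}\label{key}
If $f\in C^1(\R)$, then $\sT_\eps f\in C^1(\R)$ and
\[
\Bigl(\frac d{dt}+\eps\nu\Bigr)\sT_\eps f=\sT_{-\eps}(f').
\]
\end{lemma}

\begin{proof}
By \eqref{neumann} and \eqref{T}, we have $\sT_\eps f=\sum_{n\ge0}(-\eps)^n\sS_nf$, where $\sS_0f=f$ and
\[
(\sS_nf)(t)=\int_{(-\infty,t]^n}K(t+y_1)K(y_1+y_2)\cdots K(y_{n-1}+y_n)f(y_n)\,dy_1\cdots dy_n.
\]
Substitute $y_j=u_j+(-1)^jt$. Then
\[
(\sS_nf)(t)=\int K(u_1)K(u_1+u_2)\cdots K(u_{n-1}+u_n)\,f\bigl(u_n+(-1)^nt\bigr)\,du_1\cdots du_n,
\]
taken over $u_j\le2t$ for odd $j$ and $u_j\le0$ for even $j$. For $|t|<R$ all lower limits may be fixed at $-2R$, so Leibniz's rule applies.

Differentiating the integrand gives $(-1)^n\sS_n(f')$. Each odd $j$ also contributes twice the integral over the face $u_j=2t$, that is, $y_j=t$. On this face the integral splits into two factors. The variables $y_1,\dots,y_{j-1}$ give $\kappa_j(t)$, and the variables $y_{j+1},\dots,y_n$ give $(\sS_{n-j}f)(t)$. Hence
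\[
(\sS_nf)'=(-1)^n\sS_n(f')+2\sum_{\substack{1\le j\le n\\ j\text{ odd}}}\kappa_j\,\sS_{n-j}f\qquad(n\ge0).
\]
By \eqref{bound}, both $\sS_nf$ and the right-hand side are $O((n+1)q^n)$ for $|t|<R$. We may therefore multiply by $(-\eps)^n$ and sum over $n$. Since $(-\eps)^j=-\eps$ for odd $j$, the result is $(\sT_\eps f)'=\sT_{-\eps}(f')-\eps\nu\,\sT_\eps f$.
\end{proof}

By \eqref{formula}, $\psi^+=\sT_+\alpha_z$ and $\psi^-=\sT_-\beta_z$. Since $\alpha_z'=z\beta_z$ and $\beta_z'=-z\alpha_z$, Lemma \ref{key} gives
\begin{equation}\label{dirac}
(\partial_t+\nu)\psi^+=z\psi^-,\qquad(\partial_t-\nu)\psi^-=-z\psi^+
\end{equation}
for all $t\in\R$ and $z\in\C$. By Lemma \ref{det}, these equations say that $\partial_tA_a=zm^2B_a$ and $\partial_tB_a=-zm^{-2}A_a$. As $\partial_t=a\,\partial/\partial a$, this is \eqref{system}, and part (4) is proved.

\subsection{The Schr\"odinger equations}
Only here do we use the derivative of $K$.

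\begin{lemma}\label{reg}
The function $\nu(t)-2K(2t)$ is $C^1$ on $\R$.
\end{lemma}

\begin{proof}
For $n\ge2$ and $x,y,t\in(-R,R)$, the definition of $K_n$ gives
\begin{align*}
\partial_tK_n(x,y;t)&=\sum_{j=1}^{n-1}K_j(x,t;t)K_{n-j}(t,y;t),\\
\partial_xK_n(x,y;t)&=\int_{-R}^tK'(x+u)K_{n-1}(u,y;t)\,du,
\end{align*}
and symmetrically for $\partial_y$. The second formula holds, and is continuous in $(x,y,t)$, because $K$ is locally absolutely continuous and $x\mapsto K'(x+\cdot)$ is continuous into $L^1(-R,R)$. By \eqref{bound}, all three derivatives are $O(nq^n)$. So $\kappa_n$ is $C^1$ with $\kappa_n'=O(nq^n)$, and $\nu(t)-2K(2t)=2(\kappa_3+\kappa_5+\cdots)$ is $C^1$.
\end{proof}

By Proposition \ref{kernel}, it follows that $\nu$ is locally absolutely continuous, and is $C^1$ where $e^{2t}\notin\N$. By \eqref{dirac} the same is true of $\partial_t\psi^\pm$, and
\[
z^2\psi^\pm=-(\partial_t\mp\nu)(\partial_t\pm\nu)\psi^\pm=(-\partial_t^2+\nu^2\mp\nu')\psi^\pm.
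\]
This proves part (5) and completes the proof of Theorem \ref{main}. \qed

\section{Comments on the proof}

Lemmas \ref{det} and \ref{key} use only that $K$ is real and continuous, that it vanishes on $(-\infty,0]$, and that $\|\sK_t\|<1$. Thus the first order system does not need the differentiability of the kernel, which is hypothesis (K4) in \cite{S3,S4}. Taking $f=1$ in Lemma \ref{key} recovers the formula $m(e^t)=(\sT_-1)(t)=1/(\sT_+1)(t)$ of \cite[Theorem 1.4]{S4}.

The points $a=\sqrt n$ in part (5) are also excepted in \cite[Section 4.3]{S1}. Lemma \ref{reg} explains them: $\mu$ is differentiable at $a$ if and only if $h_\omega$ is differentiable at $a^2$. For $\omega\le1$ the kernel is discontinuous, and we make no claim about that range.

\appendix
\section{Criteria for $\Theta_\omega$ to be inner}

Now let $\omega>0$, and keep the notation $K(x)=e^{x/2}h_\omega(e^x)$. Let $\mathsf U$ be the unitary operator on $L^2(\R)$ that multiplies Fourier transforms by $\Theta_\omega|_\R$. The following is \cite[Theorem 2.2]{S1} in logarithmic variables.

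\begin{theorem}[Suzuki]
Each of the following conditions, required for all $f\in L^2(0,\infty)$, is equivalent to $\Theta_\omega$ being inner:
\[
(1)\ \ \mathsf Uf=K*f;\qquad
(2)\ \ \mathsf Uf=0\text{ on }(-\infty,0);\qquad
(3)\ \ K*f\in L^2(\R).
\]
\end{theorem}

\begin{proof}
If $\Theta_\omega$ is inner, then $\Theta_\omega H^2\subset H^2$. Conversely, if this inclusion holds, the functions $\Theta_\omega(z)^n/(z+i)$ all lie in $H^2$ and have the same norm. Point evaluations on $H^2$ are bounded, so $|\Theta_\omega|\le1$ on $\C^+$. It therefore suffices to compare (1)--(3) with the inclusion.

By \eqref{mellin}, $K*f$ has transform $\Theta_\omega\hat f$ for $\Im z>\frac12+\omega$. Also $K*f$ vanishes on $(-\infty,0)$. So the inclusion implies (1), by the Paley--Wiener theorem and uniqueness of transforms, and (1) implies (2) and (3).

Under (3), the transform of $K*f$ lies in $H^2$, and it equals $\Theta_\omega\hat f$ on $\C^+$ by analytic continuation. Under (2), the transform of $\mathsf Uf$ lies in $H^2$ and has the same boundary values as $\Theta_\omega\hat f$. The two coincide by the Luzin--Privalov theorem, which says that a meromorphic function on $\C^+$ with nontangential limit $0$ on a set of positive measure is zero. In both cases $\Theta_\omega H^2\subset H^2$.
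\end{proof}

\end{document}
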